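# Counting zeros: a short proof of the sharp-interface asymptotics of the $\phi^4_1$ measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the large deviation principle of Bertini, Buttà and Di Gesù for the $\phi^4_1$ measure at inverse temperature $\beta$ on an interval of length $\ell$. The proof counts zeros of the field instead of interfaces. The same argument yields their sharp asymptotics and their Poisson limit. A short supplement weakens the hypothesis $\ell/\beta\to\infty$ in the large deviation principle to $\ell\to\infty$, as they conjectured.

## 1. Results

Let $W(x)=\frac12(x^2-1)^2$, and let $\mathbb P_x$ be the law of Brownian motion $X$ started at $x$, with variance $t/\beta$ at time $t$. The $\phi^4_1$ measure with free boundary conditions is the probability measure
$$
\mu(dX)\ \propto\ \exp\Big(-\beta\int_0^\ell W(X_t)\,dt\Big)\int_{\mathbb R}dx\,\mathbb P_x(dX)
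$$
on $C([0,\ell])$. This agrees with the definition in [2]. Indeed, expansion in the cosine basis shows that $\int dx\,\mathbb P_x$, weighted by $\exp(-\frac\beta2\int X_t^2dt)$, is proportional to the centred Gaussian measure with covariance $\beta^{-1}(1-\partial^2_{\rm Neumann})^{-1}$.

Throughout, $\beta\to\infty$, $\ell=\ell_\beta\to\infty$, and $p\in[1,\infty)$ is fixed. Put
$$
\bar p=\max(p,2),\qquad C_W=\tfrac43,\qquad \bar\ell=\tfrac14\sqrt{\pi/(2\beta)}\;e^{\beta C_W},\qquad \xi(s)=X_{\ell s}\quad(0\le s\le1).
$$
Let $M_n\subset L^p(0,1)$ be the set of $\pm1$-valued step functions with at most $n$ jumps, and let $M_{-1}=\emptyset$. Each $M_n$ is compact, being a continuous image of two closed simplices. The functions with exactly $n$ jumps are dense in it.

The main theorem is the following.

**Theorem 1 (large deviations).** *Suppose $\ell\to\infty$ and $\beta^{-1}\log\ell\to\alpha\in[0,C_W)$. Put $I=(C_W-\alpha)n$ on $M_n\setminus M_{n-1}$, and $I=\infty$ outside $\bigcup_nM_n$. Then $I$ has compact level sets, and for closed $F$ and open $G$ in $L^p(0,1)$,*
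$$
\limsup\tfrac1\beta\log\mu(\xi\in F)\le-\inf_FI,\qquad
\liminf\tfrac1\beta\log\mu(\xi\in G)\ge-\inf_GI .
$$

**Theorem 2 (sharp asymptotics).** *Suppose $\ell/\beta^2\to\infty$ and $\ell/\bar\ell\to0$. Let $\rho_1,\rho_2>0$ depend on $\beta$, with $\beta\rho_i^{\bar p}\to\infty$ for $i=1,2$ and $\rho_1\to0$. Then for each $n\ge0$, with distances taken in $L^p(0,1)$,*
$$
\mu\big(\operatorname{dist}(\xi,M_n)<\rho_2,\ \operatorname{dist}(\xi,M_{n-1})\ge\rho_1\big)\sim\frac{(\ell/\bar\ell)^n}{n!}.
$$

**Theorem 3 (Poisson limit).** *Let $Y$ be the stationary Markov chain on $\{\pm1\}$ that flips at rate one. If $0<2R<\liminf\ell/\bar\ell$, then $\eta(s)=X_{\ell/2+\bar\ell s}$ converges in law to $Y$ in $L^p(-R,R)$. In particular, if $\ell/\bar\ell\to\infty$, the convergence holds in $L^p_{\rm loc}(\mathbb R)$.*

### Previous work

These are Theorems 2.1–2.3 of Bertini, Buttà and Di Gesù [2], with two differences.

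- In [2], Theorem 1 requires $\ell/\beta\to\infty$. The authors state that it should hold whenever $\ell\to\infty$.
- The hypothesis of the Poisson limit is printed in [2] as $(\ell-\bar\ell)/\beta\to\infty$. For convergence on the whole line it must be read as $\ell\gg\bar\ell$, as in their abstract. Indeed, if $\ell=2\bar\ell$, their rescaled paths are constant on $(1,\infty)$.

Earlier, Otto, Weber and Westdickenberg [6] found the exponential order of the probability of extra interfaces under Dobrushin boundary conditions. Recently Shapiro [7] proved a Poisson law for the number of passages between two wells in $\mathbb R^n$ on the critical scale. To my knowledge, [2] contains the only previous proof of the large deviation principle.

### What is new

The proof in [2] analyses the metastable ground state diffusion. Besides several cited semiclassical theorems, it uses intrinsic hypercontractivity, a pointwise comparison of the first two eigenfunctions, Freidlin–Wentzell theory with a singular drift, an embedded Markov chain, exponential tightness and a minimax lemma.

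We use none of these. The zeros of $X$ are determined by $|X|$, which is not metastable: its transfer operator has a spectral gap of order one. Hence zeros in separated intervals are asymptotically independent. Moreover, $|X|$ is close to $1$ by Jensen's inequality, and the signs are fair coin tosses given $|X|$. All three theorems follow from these three facts.

Sections 2–4 prove Theorem 1 as stated in [2]. Section 5 deduces Theorems 2 and 3, and Section 6 removes the condition $\ell/\beta\to\infty$. The one semiclassical input, Lemma 1, is classical [4, 9], but we prove it in Section 7. Thus we assume only the Feynman–Kac formula [8], basic properties of Brownian motion and elementary spectral theory.

Several ingredients are borrowed. Reflection at zeros is used in [6] and [2]. Inequality (6) is the Aldous–Brown bound for stationary hitting times [1]. Section 7 uses the standard WKB function and an integral equation as in [3], together with a Herring-type formula [5].

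## 2. The transfer operator

We always take $\beta$ large, and $c,C$ denote positive constants independent of $\beta$. Consider
$$
H=-\frac1{2\beta}\frac{d^2}{dx^2}+\beta W\quad\text{on }L^2(0,\infty),\qquad
Q(f)=\int_0^\infty\Big(\frac{f'^2}{2\beta}+\beta Wf^2\Big).
$$
Let $H_N$ and $H_D$ be the realizations of $H$ with Neumann and Dirichlet conditions at $0$. Both have discrete spectrum. Denote their positive normalized ground states by $\psi$ and $\chi$, and the corresponding eigenvalues by $E$ and $E+\lambda$.

**Lemma 1.** *We have $E\to1$, all other eigenvalues of $H_N$ are at least $E+1$, and $\lambda\sim2/\bar\ell$.*

Let $\Lambda_t=\exp\int_0^t(E-\beta W(X_s))\,ds$, and let $\tau$ be the first zero of $X$. For $x\ge0$ define
$$
S_tf(x)=\mathbb E_x[\Lambda_tf(|X_t|)],\qquad K_tf(x)=\mathbb E_x[\Lambda_tf(|X_t|);\,\tau\le t].
$$
By the Feynman–Kac formula,
$$
S_t=e^{-t(H_N-E)},\qquad S_t-K_t=e^{-t(H_D-E)}.
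$$
Both $S_t$ and $K_t$ are self-adjoint contractions, since $|K_tf|\le S_t|f|$. If $\Pi$ is the orthogonal projection onto $\psi$, Lemma 1 gives
$$
\|S_t-\Pi\|\le e^{-t}.\tag{1}
$$

For $L\ge1$ and any continuous path $b$, Jensen's inequality in $t$ gives
$$
\int_{\mathbb R}\exp\Big(-\frac\beta2\int_0^LW(x+b_t)\,dt\Big)dx\le\int_{\mathbb R}e^{-\beta LW(x)/2}\,dx\le C.\tag{2}
$$
Hence $v=S_11$ satisfies $\|v\|_1\le C$. Since $0\le v\le e^E$, also $\|v\|_2\le C$. Comparison with the heat kernel gives $\|S_1f\|_\infty\le C\beta^{1/4}\|f\|_2$, and therefore
$$
\|\psi\|_\infty+\sup_{t\ge0}\|S_t1\|_\infty\le C\beta^{1/4}.\tag{3}
$$
Since $\langle v,\psi\rangle=\int\psi\ge1/\|\psi\|_\infty$, the partition function $Z=\int_0^\infty S_\ell1=\langle v,S_{\ell-2}v\rangle$ satisfies
$$
c\beta^{-1/2}\le\langle v,\psi\rangle^2\le Z\le C.\tag{4}
$$
In this notation, $\mu(A)=(2Z)^{-1}\int_{\mathbb R}\mathbb E_x[\Lambda_\ell;A]\,dx$.

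## 3. Signs, zeros and modulus

**Lemma 2 (signs).** *Fix $t_0<\dots<t_k$ in $[0,\ell]$. Conditionally on $|X|$, the following are independent fair signs under $\mu$: the variable $\operatorname{sgn}X_{t_0}$, and the variables $\operatorname{sgn}(X_{t_{i-1}}X_{t_i})$ for those $i$ such that $[t_{i-1},t_i]$ contains a zero.*

*Proof.* Almost surely no $X_{t_i}$ vanishes. Consider the map $X\mapsto-X$ and, for each $i$, the map that reflects the path after its first zero in $[t_{i-1},t_i]$, if there is one. These maps preserve $|X|$ and $\int dx\,\mathbb P_x$, so they preserve $\mu$. Each reverses the corresponding sign and fixes the others. ∎

**Lemma 3 (zeros).** *Fix $n$, and let $d/\beta\to\infty$. Uniformly over closed intervals $J_1,\dots,J_n\subset[0,\ell]$ whose lengths, mutual distances and distances to $\{0,\ell\}$ are all at least $d$,*
$$
\mu(X\text{ has a zero in each }J_i)\sim\prod_{i=1}^n\big(1-e^{-\lambda|J_i|}\big).
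$$

*Proof.* Order the intervals from left to right. Let $T_i=|J_i|$, and let $g_0,\dots,g_n$ be the lengths of the complementary intervals. By the Markov property, the probability equals
$$
\frac{\langle v,\ S_{g_0-1}K_{T_1}S_{g_1}\cdots K_{T_n}S_{g_n-1}v\rangle}{\langle v,S_{\ell-2}v\rangle}.\tag{5}
$$
By (1), replacing every $S$ by $\Pi$ changes the numerator and the denominator by $O(e^{-d})$. By (4), the probability is therefore
$$
\prod_iq(T_i)+O(\sqrt\beta\,e^{-d}),\qquad\text{where } q(T)=\langle\psi,K_T\psi\rangle .
$$

Expanding $\chi$ in the eigenbasis of $H_N$ gives
$$
E+\lambda=Q(\chi)\ge E+1-\langle\psi,\chi\rangle^2,
$$
so $\langle\psi,\chi\rangle^2\ge1-\lambda$. Expanding $\psi$ in the eigenbasis of $H_D$ then gives
$$
(1-\lambda)e^{-\lambda T}\le\langle\psi,e^{-T(H_D-E)}\psi\rangle=1-q(T)\le e^{-\lambda T}.\tag{6}
$$
Since $\lambda Te^{-\lambda T}\le1-e^{-\lambda T}$, it follows that
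$$
1\le\frac{q(T)}{1-e^{-\lambda T}}\le1+\frac1T.\tag{7}
$$
In particular $\prod_i q(T_i)\ge e^{-C\beta}$, so the error $O(\sqrt\beta e^{-d})$ is negligible. ∎

**Lemma 4 (modulus).** *Let $V\subset[0,\ell]$ be an interval of length $L\in[1,e^{2\beta}]$, and put*
$$
\Delta_V=\Big(\frac1L\int_V\big||X_t|-1\big|^p\,dt\Big)^{1/p}.
$$
*If $\delta=\delta_\beta>0$ satisfies $\delta^{\bar p}\min(\beta,L)\to\infty$, then $\beta^{-1}\log\mu(\Delta_V>\delta)\to-\infty$.*

*Proof.* Let $A$ be an event determined by the path on an interval of length $T\ge1$, which we identify with $[0,T]$. Integrating out the rest of the path and using (3) and (4), we get
$$
\mu(A)\le C\beta e^{ET}\int_{\mathbb R}\mathbb E_x\big[e^{-\beta\int_0^TW(X_t)dt};A\big]\,dx .
$$
Apply (2) with $b=X-X_0$. This gives two bounds:

- If $\int_0^TW(X_t)\,dt\ge y$ on $A$, then $\mu(A)\le C\beta e^{ET-\beta y/2}$.
- If $A$ depends only on $X-X_0$, then $\mu(A)\le C\beta e^{ET}\,\mathbb P_0(A)$.

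Fix $R>1$. If $|X|$ exceeds $3R$ somewhere in a unit interval, then either $|X|>R$ throughout that interval, or $X$ moves more than $R$ from its initial value. Covering $V$ by at most $2e^{2\beta}$ unit intervals, we obtain
$$
\mu\Big(\sup_V|X|>3R\Big)\le C\beta e^{2\beta}\big(e^{-\beta W(R)/2}+e^{-\beta R^2/2}\big).
$$
For $|x|\le3R$ we have $W(x)\ge c_R\big||x|-1\big|^{\bar p}$ with $c_R>0$. Since $p\le\bar p$ and $\beta\delta^{\bar p}\to\infty$,
$$
\mu\Big(\Delta_V>\delta,\ \sup_V|X|\le3R\Big)\le C\beta e^{L(E-c_R\beta\delta^{\bar p}/2)}\le C\beta e^{-c_R\beta L\delta^{\bar p}/4}.
$$
Let $\beta\to\infty$, using $L\delta^{\bar p}\to\infty$, and then let $R\to\infty$. ∎

## 4. Proof of Theorem 1 when $\ell/\beta\to\infty$

### Approximation by a step function

In this subsection we assume only that $\ell/\beta\to\infty$ and $\varepsilon:=\lambda\ell\to0$. Write $\Delta=\Delta_{[0,\ell]}$. Choose integers $N\to\infty$ with $\ell/(N\beta)\to\infty$, and divide $[0,1]$ into blocks $B_j=[\frac{j-1}N,\frac jN]$.

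Among the indices $j\in\{2,\dots,N-1\}$ for which $B_j$ contains a zero of $\xi$, let $j_1$ be the smallest. Let $j_{k+1}$ be the smallest that is at least $j_k+2$, and continue as long as possible. Put
$$
\Gamma=\{j_1/N,\ j_2/N,\dots\},\qquad\nu=|\Gamma| .
$$
The set $\Gamma$ depends only on $|X|$. Every zero of $\xi$ lies within $1/N$ of $\Gamma\cup\{0,1\}$.

Let $m\in M_\nu$ start with the value $\operatorname{sgn}\xi(1/N)$ and jump at those $\gamma\in\Gamma$ for which $\xi(\gamma-\frac1N)\,\xi(\gamma+\frac1N)<0$. We record four properties.

**(a)** *We have $\|\xi-m\|_p\le\Delta+2\big((2\nu+2)/N\big)^{1/p}$.*

Indeed, $\|\xi-\operatorname{sgn}\xi\|_p=\Delta$ almost surely, and $m=\operatorname{sgn}\xi$ outside the $1/N$-neighbourhood of $\Gamma\cup\{0,1\}$.

**(b)** *Given $|X|$, the initial value of $m$ and the decisions whether to jump at the points of $\Gamma$ are independent fair coin tosses.*

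This is Lemma 2 applied to the endpoints of the blocks. The intervals $[\gamma-\frac1N,\gamma+\frac1N]$ have disjoint interiors, and each contains a zero.

**(c)** *For fixed $n$, $\mu(\nu\ge n)\le(1+o(1))\,\varepsilon^n/n!$.*

Indeed, $\nu\ge n$ requires zeros in $n$ pairwise non-adjacent interior blocks. There are at most $N^n/n!$ choices of blocks. By Lemma 3, each choice has probability $(1+o(1))(\varepsilon/N)^n$.

**(d)** *Fix disjoint closed intervals $J_1,\dots,J_n\subset(0,1)$ of positive length. The event*
$$
A(J_1,\dots,J_n)=\{\nu=n,\ \xi\text{ has a zero in each }J_i\}
$$
*has probability $(1+o(1))\,\varepsilon^n\prod_i|J_i|$. On this event, $\Gamma$ consists of one point within $1/N$ of each $J_i$.*

For large $N$, zeros in all the $J_i$ force $n$ distinct points of $\Gamma$, one within $1/N$ of each $J_i$. So we apply Lemma 3 and discard the event $\{\nu>n\}$, which has probability $O(\varepsilon^{n+1})$ by (c).

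### The large deviation bounds

Put $\kappa=C_W-\alpha>0$. By Lemma 1, $\varepsilon=e^{-\beta\kappa+o(\beta)}$. The level sets of $I$ are the compact sets $M_n$.

*Upper bound.* Let $F$ be closed, and let $n\ge1$ be an integer with $n\kappa\le\inf_FI$. Then $F$ misses the compact set $M_{n-1}$, so their distance exceeds some $2\delta>0$. By (a), for large $\beta$,
$$
\mu(\xi\in F)\le\mu(\nu\ge n)+\mu(\Delta>\delta)\le e^{-\beta n\kappa+o(\beta)},
$$
where the last step uses (c) and Lemma 4. Since $\inf_FI\in\{0,\kappa,2\kappa,\dots\}\cup\{\infty\}$, this proves the upper bound.

*Lower bound.* Let $G$ be open and let $u\in G$ be a $\pm1$-valued step function with exactly $n$ jumps. Choose $\delta>0$ so that $G$ contains the ball of radius $3\delta$ about $u$. Take disjoint closed intervals $J_i\subset(0,1)$ around the jumps of $u$.

The event $A(J_1,\dots,J_n)\cap\{\Delta\le\delta\}$ depends only on $|X|$. By (d) and Lemma 4, it has probability $e^{-\beta n\kappa+o(\beta)}$. By (b), with conditional probability $2^{-n-1}$ the function $m$ starts with the same value as $u$ and jumps at every point of $\Gamma$. If the $J_i$ are short enough, then $\|m-u\|_p\le\delta$ for large $\beta$, and (a) gives $\xi\in G$. Hence
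$$
\mu(\xi\in G)\ge e^{-\beta I(u)+o(\beta)}.\qquad∎
$$

## 5. Proofs of Theorems 2 and 3

### Sharp asymptotics

Use (a)–(d) with $N=\lfloor\beta\rfloor$, which is allowed because $\ell/\beta^2\to\infty$. We claim that if $n\ge1$, $\rho\to0$ and $\beta\rho^{\bar p}\to\infty$, then
$$
\mu\big(\operatorname{dist}(\xi,M_{n-1})\ge\rho\big)\sim\frac{(\varepsilon/2)^n}{n!}.\tag{8}
$$
By (c) and Lemma 4, the event $\{\nu>n\}\cup\{\Delta>\rho/2\}$ has probability $o(\varepsilon^n)$, so we may discard it. On its complement, (a) gives $\|\xi-m\|_p<\rho$, because $N^{-1/p}=o(\rho)$.

The event in (8) then forces $\nu=n$ and a jump of $m$ at every point of $\Gamma$. By (b) and (c), this has probability at most $(1+o(1))2^{-n}\varepsilon^n/n!$.

For the lower bound, fix $k\ge n$ disjoint closed intervals in $(0,1)$, each of length $1/(k+1)$. By (d), the $\binom kn$ events $A(\cdot)$ formed from $n$ of these intervals are disjoint for large $\beta$. On each event, with conditional probability $2^{-n}$, the function $m$ jumps at all $n$ points of $\Gamma$. These points are more than $2c$ from each other and from $\{0,1\}$, for some fixed $c>0$.

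Any element of $M_{n-1}$ is constant on one of the $n$ intervals $(\gamma-c,\gamma+c)$, $\gamma\in\Gamma$. Thus $\operatorname{dist}(m,M_{n-1})\ge2c^{1/p}>2\rho$, and the event in (8) occurs. Its probability is therefore at least
$$
(1+o(1))\binom kn(k+1)^{-n}(\varepsilon/2)^n .
$$
Letting $k\to\infty$ proves (8).

Applying (8) with $n+1$ in place of $n$ and $\rho=\min(\rho_1,\rho_2)$ gives
$$
\mu\big(\operatorname{dist}(\xi,M_n)\ge\rho_2\big)=O(\varepsilon^{n+1}).
$$
This proves Theorem 2 for $n=0$. For $n\ge1$, combine it with (8) for $\rho=\rho_1$ and with $\varepsilon/2\sim\ell/\bar\ell$. ∎

### The Poisson limit

Divide $[-R,R]$ into a fixed number of blocks of length $h$, and shorten each block by $\delta\in(0,h)$ at one end. By Lemma 3 and $\lambda\bar\ell\to2$, the events that the shortened blocks contain a zero of $\eta$ are asymptotically independent, each with limiting probability $1-e^{-2(h-\delta)}$. Each removed piece contains a zero with probability at most $2\delta+o(1)$. Letting $\delta\to0$, we get the same independence for the full blocks, with probability $1-e^{-2h}$.

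By Lemma 2, in the limit the initial sign is fair, and the sign changes across the blocks occur independently with probability $\frac12(1-e^{-2h})$. This is the law of $Y$ at the endpoints of the blocks.

Let $\eta^h$ and $Y^h$ equal, on each block, the values of $\operatorname{sgn}\eta$ and $Y$ at its left endpoint. We have shown that $\eta^h\to Y^h$ in law. Since $\eta^h=\operatorname{sgn}\eta$ on blocks without zeros, and $Y^h=Y$ on blocks without flips,
$$
\limsup_\beta\ \mathbb E_\mu\|\operatorname{sgn}\eta-\eta^h\|_p^p\le Ch,\qquad\mathbb E\|Y-Y^h\|_p^p\le Ch .
$$
Finally, $\|\eta-\operatorname{sgn}\eta\|_p\to0$ in probability, by Lemma 4 with $L=2R\bar\ell$. Let $h\to0$. ∎

## 6. Theorem 1 for arbitrary $\ell\to\infty$

For nonnegative quantities, write $f\approx g$ if $e^{-o(\beta)}g\le f\le e^{o(\beta)}g$, uniformly in all variables.

**Lemma 5.** *If we assume only $d\to\infty$, Lemma 3 holds with $\approx$ in place of $\sim$.*

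Given this lemma, repeat Section 4 with $N=\lfloor\sqrt\ell\rfloor$. Properties (a) and (b) are unchanged, and (c) holds up to a factor $e^{o(\beta)}$. So does (d), because $\varepsilon$ is exponentially small and the discarded probability $\varepsilon^{n+1}e^{o(\beta)}$ is still negligible. Lemma 4 applies for every fixed $\delta>0$. The two large deviation bounds use nothing else, so Theorem 1 follows in full.

*Proof of Lemma 5.* Let $U(x)=\frac23-x+\frac13x^3$, so that $U(1)=0$. The proof of Lemma 1 below also gives
$$
\psi\ge e^{-\beta U}\quad\text{on }[0,1].\tag{9}
$$

*Step 1: $(S_t1)(0)\approx\psi(0)$ for $t\ge d/3$.* The lower bound follows from $1\ge\psi/\|\psi\|_\infty$ and (3).

For the upper bound, fix $a\in(0,1)$ and let $\sigma$ be the first time $|X|$ hits $a$. Since $\Lambda_t\psi(|X_t|)$ is a positive martingale, $\mathbb E_0\Lambda_\sigma\le\psi(0)/\psi(a)$. Before time $\sigma$ we have $W(X)\ge W(a)$. Splitting according to whether $\sigma\le t$, and using (3) and (9), we get
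$$
\frac{(S_t1)(0)}{\psi(0)}\le C\beta^{1/4}e^{\beta U(a)}+e^{\beta U(0)+t(E-\beta W(a))}.
$$
The last term tends to zero uniformly in $t\ge d/3$. Since $U(a)\to0$ as $a\to1$, the claim follows.

*Step 2.* Let $k_t(y)=S_t(0,y)$, where $S_t(x,y)$ is the continuous kernel of $S_t$. Thus $(S_tf)(0)=\langle k_t,f\rangle$ and $k_{t+s}=S_sk_t$. The Cauchy–Schwarz inequality and the heat kernel bound give
$$
k_t(0)=\|k_{t/2}\|_2^2\ge\langle k_{t/2},\psi\rangle^2=\psi(0)^2,
$$
$$
k_{2s+1}(0)=\langle k_s,S_1k_s\rangle\le C\sqrt\beta\,\big((S_s1)(0)\big)^2 .
$$
By Step 1, $k_t(0)\approx\psi(0)^2$ for $t\ge d$.

*Step 3.* The strong Markov property gives
$$
K_Tf(x)=\mathbb E_x\big[\Lambda_\tau\,(S_{T-\tau}f)(0);\ \tau\le T\big].
$$
Consequently, if $(S_sf)(0)\approx\theta\psi(0)$ for all $s\ge0$, then $K_Tf\approx\theta K_T\psi$ pointwise. For $t\ge d$, Steps 1 and 2 therefore yield
$$
K_TS_t1\approx K_T\psi,\qquad K_Tk_t\approx\psi(0)K_T\psi.\tag{10}
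$$
The second relation gives $(S_tK_T\psi)(0)=\langle K_Tk_t,\psi\rangle\approx q(T)\psi(0)$ for all $t\ge d$. Applying the same principle again, we obtain
$$
K_{T'}S_tK_T\psi\approx q(T)K_{T'}\psi.\tag{11}
$$
Now evaluate the numerator of (5) from right to left, using (10) and (11). Up to a factor $e^{o(\beta)}$ it equals
$$
\langle S_{g_0}1,K_{T_1}\psi\rangle\prod_{i\ge2}q(T_i)=\langle K_{T_1}S_{g_0}1,\psi\rangle\prod_{i\ge2}q(T_i)\approx\prod_{i\ge1}q(T_i).
$$
We conclude by (4) and (7). ∎

## 7. Proof of Lemma 1 and of (9)

*Step 1: the second eigenvalues of $H_N$ and $H_D$ are at least $5/2$.* Write $y=1-x^2$, and set
$$
\varphi=ye^{-\beta y^2/4}\ \text{ on }[0,1),\qquad\varphi=(x-1)e^{-\beta(x-1)^2}\ \text{ on }(1,\infty).
$$
Then $\varphi>0$ and $\varphi'(0)=0$. On the two intervals, differentiation gives respectively
$$
\frac{H\varphi}\varphi=3-\frac{7y}2+\frac{\beta y^3}2+\frac1{\beta y},\qquad
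\frac{H\varphi}\varphi=3+\beta\big(W-2(x-1)^2\big).
$$
The first expression is at least $5/2$ for $\beta\ge7^3$, as one sees by treating $y\le1/7$ and $y\ge1/7$ separately. The second is at least $3$.

For smooth $f$ with compact support in $[0,\infty)\setminus\{1\}$, integration by parts gives
$$
Q(f)=\int\frac{H\varphi}\varphi f^2+\frac1{2\beta}\int\Big(f'-\frac{\varphi'}\varphi f\Big)^2\ge\frac52\|f\|_2^2 .
$$
By density, $Q(f)\ge\frac52\|f\|_2^2$ for every $f$ in the form domain with $f(1)=0$. This is one linear constraint, so the min–max principle proves the claim.

*Step 2: the ground states.* Let
$$
w(x)=c_\beta\,\frac{e^{-\beta U(x)}}{1+x},\qquad U(x)=\tfrac23-x+\tfrac13x^3=\tfrac13(x-1)^2(x+2),
$$
where $c_\beta>0$ is chosen so that $\|w\|_2=1$. Laplace's method gives $c_\beta^2\sim4\sqrt{2\beta/\pi}$, so $w(0)^2\sim1/\bar\ell$. It also gives $\int_{1/2}^1w^2\to\frac12$. Differentiation gives
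$$
Hw=\Big(1-\frac1{\beta(1+x)^2}\Big)w,\qquad w'(0)=(\beta-1)w(0).
$$

Multiply $w$ by a fixed smooth nonnegative cutoff that vanishes near $0$ and equals $1$ on $[\frac12,\infty)$. The resulting function $f$ lies in the domains of both $H_N$ and $H_D$. Since $w$ and $w'$ are exponentially small on $[0,\frac12]$,
$$
\|f-w\|_2+\|(H-1)f\|_2=O(1/\beta).
$$
Let $(u,E_u)$ be either $(\psi,E)$ or $(\chi,E+\lambda)$. Expanding $f$ in the corresponding eigenbasis and using Step 1, we find
$$
E_u=1+O(1/\beta),\qquad\|u-w\|_2\to0.\tag{12}
$$
This proves the first two assertions of Lemma 1.

*Step 3: boundary values.* The ratio $r=u/w$ solves
$$
(w^2r')'=b\,w^2r,\qquad b=2\beta\,(Hw/w-E_u),
$$
and $|b|\le C$ by (12). Integrating twice gives
$$
r(x)=r_0(x)+\int_0^x\!\!\int_0^y\frac{w(z)^2}{w(y)^2}\,b(z)r(z)\,dz\,dy,
$$
where
$$
r_0=r(0)+r'(0)g,\qquad g(x)=\int_0^x(1+y)^2e^{-2\beta(y-y^3/3)}\,dy .
$$
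The function $g$ is increasing, and $g\sim1/(2\beta)$ uniformly on $[\frac12,1]$.

For $0\le z\le y\le1$ we have $U(z)-U(y)=\int_z^y(1-s^2)\,ds\ge\frac12(y-z)^2$. Hence $w(z)^2/w(y)^2\le4e^{-\beta(y-z)^2}$. On $[0,1]$ the double integral is thus bounded by $C\beta^{-1/2}\sup_{[0,1]}|r|$, and so
$$
\sup_{[0,1]}|r-r_0|\le C\beta^{-1/2}\sup_{[0,1]}|r_0| .
$$
We apply this to the two ground states.

- For $u=\psi$ we have $r'(0)=-(\beta-1)r(0)$. Thus $r\sim r(0)/2$ uniformly on $[\frac12,1]$, and $r\ge(\frac12-o(1))\,r(0)$ on $[0,1]$.
- For $u=\chi$ we have $r(0)=0$. Thus $r\sim r'(0)/(2\beta)$ uniformly on $[\frac12,1]$.

By (12), $\int_{1/2}^1(r-1)^2w^2\to0$, while $\int_{1/2}^1w^2\to\frac12$. So $r(0)/2\to1$ in the first case and $r'(0)/(2\beta)\to1$ in the second. That is,
$$
\psi(0)\sim2w(0),\qquad\chi'(0)\sim2\beta w(0).
$$
We also get $\psi\ge(1-o(1))w$ on $[0,1]$, which gives (9) because $c_\beta\to\infty$.

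Finally, $\langle\psi,\chi\rangle\to1$ by (12), and Green's identity gives
$$
\lambda\langle\psi,\chi\rangle=\langle\psi,H\chi\rangle-\langle H\psi,\chi\rangle=\frac{\psi(0)\chi'(0)}{2\beta}\sim2w(0)^2\sim\frac2{\bar\ell}.\qquad∎
$$
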